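\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\leb}{\mathfrak m}
\newcommand{\mass}{\boldsymbol\delta_1}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Differential pencils on the unit circle]{Orthogonal polynomials on the unit circle and differential pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vinet and Zhedanov raised the problem of classifying the orthogonal
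polynomials on the unit circle that satisfy a generalized eigenvalue
equation $\op A\Phi_n=\lambda_n\op B\Phi_n$. The problem is settled here
for differential operators of all finite orders. Nothing is assumed about
the regularity of the positive measure, the eigenvalues or the degrees of
the coefficients, and the equation is needed only for large $n$.
Up to rotation and scale there are three families. The first consists of
the circular Jacobi weights $|(1-z)^s|^2$. The second adds a mass at $1$
when $2\Re s$ is a nonnegative integer. The third consists of the
products of $|1-z|^{2k}$ and a Bernstein--Szeg\H{o} weight, with or
without a mass at $1$. For each of these measures, the possible
eigenvalues are exactly the nonconstant rational functions of $n$.
Operators of order at most two give exactly the circular Jacobi and the
Bernstein--Szeg\H{o} measures.
\end{abstract}

\maketitle
\tableofcontents

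\section{The Bochner--Krall problem on the unit circle}

On the real line, the Bochner--Krall problem asks which orthogonal
polynomials are eigenfunctions of a differential operator with polynomial
coefficients. On the unit circle, only Lebesgue measure has this property
\cite[Theorem~2]{bm2}. However, the three-term recurrence on the circle is
itself a generalized eigenvalue equation. Vinet and Zhedanov
\cite[Section~5]{vz2} therefore considered a dual equation of the same
kind, and left the classification of its solutions open. That
classification is obtained below for differential operators. Their
formulation also allows difference operators, which are not treated here.

\subsection{The problem}

Let $\TT$ be the unit circle, $\leb$ its normalized Lebesgue measure and
$\mass$ the unit mass at $1$. Throughout, $\mu$ is a finite positive
measure on $\TT$ with infinite support, and $(\Phi_n)_{n\ge0}$ are its
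monic orthogonal polynomials. Put $\partial=d/dz$, $\op E=z\partial$ and
$\mathcal D=\CC(z)[\partial]$. The skew field of fractions of
$\mathcal D$ is denoted by $\mathcal Q$.

A pencil for $\mu$ is a pair $\op A,\op B\in\mathcal D$, linearly
independent over $\CC$, such that
\begin{equation}\label{eq:pencil}
 \op A\Phi_n=\lambda_n\op B\Phi_n
\end{equation}
for some $\lambda_n\in\CC$ and all sufficiently large $n$. Its order is
$\max(\ord\op A,\ord\op B)$. The measure is called bispectral if it has a
pencil. This property is unchanged by rotations and positive factors.

A nonzero differential operator annihilates only finitely many $\Phi_n$.
Thus a nonzero pair satisfying \eqref{eq:pencil} is independent exactly
when $\lambda_n$ is not eventually constant. Allowing coefficients
meromorphic in a domain gives no further measures: expand them in a basis
of their $\CC(z)$-span and keep one nonzero component of the pair.

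For $\Re s>-1/2$, the circular Jacobi measure $\nu_s$ is the probability
measure with density proportional to
\begin{equation}\label{eq:weight}
 |(1-e^{i\theta})^s|^2
 =\bigl(2\sin(\theta/2)\bigr)^{2\Re s}e^{(\pi-\theta)\Im s},
 \quad 0<\theta<2\pi.
\end{equation}
A Bernstein--Szeg\H{o} measure has the form $|q|^{-2}\leb$, where $q$ is
a polynomial without zeros in the closed unit disc.

\subsection{Main results}

\begin{theorem}\label{thm:main}
The measure $\mu$ is bispectral if and only if, after a rotation and
multiplication by a positive constant, it is one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu_s$, where $\Re s>-1/2$;
\item $\nu_s+M\mass$, where $2\Re s\in\ZZ_{\ge0}$ and $M>0$;
\item $|1-z|^{2k}|q(z)|^{-2}\leb+M\mass$, where $k\in\ZZ_{\ge0}$,
$M\ge0$, and $q$ is a polynomial without zeros in the closed unit disc.
\end{enumerate}
\end{theorem}

In particular, a bispectral measure has full support, and it has a
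positive analytic density outside one point. This excludes all measures
on proper arcs and all measures with two atoms. It also excludes the
Jacobi weights with two singular points, although these are bispectral
for operators with a reflection \cite{vz2}.

\begin{theorem}\label{thm:pencils}
Let $\mu$ be bispectral. There is a unique $\op N\in\mathcal Q$ with the
following property. For every pencil, $\lambda_n=\lambda(n)$ for large
$n$, where $\lambda$ is a nonconstant rational function, and
$\op B^{-1}\op A=\lambda(\op N)$.

Every nonconstant rational $\lambda$ occurs, and the pencils with
eigenvalue $\lambda(n)$ are the nonzero left multiples of one pencil.
There is a pencil with polynomial coefficients such that
$\op A\Phi_n=n\op B\Phi_n$ for all $n\ge0$.
\end{theorem}

\begin{theorem}\label{thm:order-two}
The measure $\mu$ has a pencil of order at most two if and only if it is
a Bernstein--Szeg\H{o} measure or a multiple of a rotation of some $\nu_s$.
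\end{theorem}

\subsection{Earlier results}

The problem on the real line was solved by Castillo and Shapiro
\cite{cs}. The integrality condition in Theorem~\ref{thm:main}(ii)
corresponds to the condition on an endpoint exponent for the Krall
weights. On the circle, Gr\"unbaum and Vel\'azquez \cite{gv} proved that
only Lebesgue measure has orthogonal Laurent polynomials with a common
differential eigenoperator. Borrego-Morell \cite[Theorem~2]{bm2} proved
the same for the polynomials $\Phi_n$, also without positivity. For
measures, his theorem is the case of \eqref{eq:pencil} in which
$\op B=1$ and $\op A$ has polynomial coefficients.

The polynomials of $\nu_s$ belong to the biorthogonal family of Askey
\cite{askey} and of Hendriksen and van Rossum \cite{hr}; see also
\cite{ranga}. Their second-order pencil was studied by Gr\"unbaum, Vinet
and Zhedanov \cite{gvz}, who considered the generalized bispectral problem
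for Laurent biorthogonal polynomials, and again in \cite{vz1}. Luo and
Tsujimoto \cite{lt} applied Darboux transformations to this pencil.
Differential pencils also appear in Zagorodnyuk's problem on Sobolev
orthogonality \cite[Problem~1]{zag}.

The closest classification is that of Borrego-Morell \cite{bm1}. It
concerns second-order equations whose coefficients have degrees at most
$2,1,0$, the last two depending freely on $n$. In \cite{bm2} he constructs
third-order equations of this type for all the measures $\nu_s+M\mass$.
For imaginary $s$, these measures occur in the work of Tsujimoto and
Zhedanov \cite[Section~11]{tz}. Here the dependence on $n$ is through one
scalar, but neither the order nor the degrees are bounded.

Several techniques below are known in other settings. The coefficient
comparison in Lemma~\ref{lem:rational} is the version for pencils of
\cite[Lemma~2.1]{castillo}. The representation of the degree by an element
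of $\mathcal Q$, used in Section~\ref{sec:pencils}, appears in
\cite[proof of Theorem~2.5]{castillo}. Lemma~\ref{lem:structure} starts
from the usual structure relation for a semiclassical weight.
Proposition~\ref{prop:irrational} combines the formal splitting of a
differential system \cite{wasow} with Abramov's bound for denominators in
a difference equation \cite{abramov}.

\section{Szeg\H{o} polynomials and rational sequences}

Put $f^\#(z)=\overline{f(1/\bar z)}$, so that
$(f^\#)'=-z^{-2}(f')^\#$. Write $\Phi_n^*=z^n\Phi_n^\#$ and
$a_n=\Phi_n(0)$. Then $|a_n|<1$ for $n\ge1$,
$\|\Phi_n\|^2=(1-|a_n|^2)\|\Phi_{n-1}\|^2$, and
\begin{equation}\label{eq:szego}
 \Phi_{n+1}=z\Phi_n+a_{n+1}\Phi_n^*,\quad
 \Phi_{n+1}^*=\Phi_n^*+\bar a_{n+1}z\Phi_n.
\end{equation}
The polynomial $\Phi_n^*$ is orthogonal to $z,\ldots,z^n$. The zeros of
$\Phi_n$ lie in the open disc. Hence $\Phi_n$ and $\Phi_n^*$ are coprime,
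and $|\Phi_n^*|\le|\Phi_n|$ for $|z|\ge1$, with the reverse inequality for
$|z|\le1$. For these facts see \cite[Chapter~1]{simon}. Four further
results are used.

\begin{enumerate}[label=(S\arabic*)]
\item If $a_n=0$ for all large $n$, then $\mu$ is a Bernstein--Szeg\H{o}
measure \cite[Section~1.7]{simon}.
\item Let $w$ be the density of the absolutely continuous part of $\mu$.
If $\sum|a_n|^2<\infty$, then $\log w\in L^1(\leb)$. The Szeg\H{o} function
$$
 D(z)=\exp\left(\frac12\int_\TT\frac{t+z}{t-z}\log w(t)\,d\leb(t)\right)
$$
satisfies $|D|^2=w$ almost everywhere on $\TT$, and
$\Phi_n^*\to D(0)/D$ locally uniformly in the disc
\cite[Sections~2.3--2.4]{simon}.
\item If in addition $\sum|a_{n+1}-a_n|<\infty$, then on
$\TT\setminus\{1\}$ the measure is absolutely continuous, with a positive
continuous density. This is due to Peherstorfer and Steinbauer \cite{ps};
see also \cite[Theorem~1.1]{lukic}.
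\item In a suitable orthonormal basis of $L^2(\mu)$, multiplication by $z$
has a five-diagonal matrix with diagonal entries $-a_{n+1}\bar a_n$
\cite{cmv}, \cite[Section~4.2]{simon}.
\end{enumerate}

Put $K=\CC(n)$. A numerical sequence is called rational if it coincides
for large $n$ with an element of $K$, and it is then identified with that
element. A sequence of Laurent series in $1/z$, with bounded pole order
and rational coefficient sequences, defines an element of $K((1/z))$.
The meaning of ``large $n$'' may depend on the coefficient. This is
harmless, because each coefficient of a sum, product or derivative
involves only finitely many coefficients.

Let $\mathcal O\subset K$ consist of the functions finite at $n=\infty$.
Expansion in powers of $1/n$ embeds $\mathcal O((1/z))[n]$ in
$\CC((1/z))((1/n))$. The embedding commutes with $\partial$ and with
$n\mapsto n+1$. For such series, the symbol $O(n^{-k})$ is formal.
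Finally, write
$$
 \widehat g_n=z^{-n}\Phi_n=\sum_{j\ge0}c_j(n)z^{-j},\quad c_0=1.
$$

\begin{lemma}\label{lem:rational}
For any pencil, $\lambda_n$ is a nonconstant rational sequence and every
$c_j$ is rational. The resulting series $\widehat g$ is the only element
of $1+z^{-1}K[[1/z]]$ annihilated by
$$
 \op P=z^{-n}(\op A-\lambda(n)\op B)z^n,
$$
where conjugation replaces $\partial$ by $\partial+n/z$.
\end{lemma}

\begin{proof}
Clear denominators and write
$$
 \op Az^m=\sum_{i\ge0}A_i(m)z^{m+t-i},\quad
 \op Bz^m=\sum_{i\ge0}B_i(m)z^{m+t-i},
$$
with polynomials $A_i,B_i$ and $(A_0,B_0)\ne(0,0)$. The highest
coefficient in \eqref{eq:pencil} gives $A_0(n)=\lambda_nB_0(n)$. Thus
$B_0\ne0$ and $\lambda=A_0/B_0$, which is nonconstant by independence.
The other coefficients give
$$
 \sum_{i=0}^j\bigl(A_i(n-j+i)-\lambda(n)B_i(n-j+i)\bigr)c_{j-i}(n)=0.
$$
The multiplier of $c_j$ is $B_0(n-j)(\lambda(n-j)-\lambda(n))$. It is
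nonzero in $K$ for $j\ge1$, since $\lambda$ has no period. Induction
proves rationality and uniqueness.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $\mu$ is bispectral, then either $a_n=0$ for all large $n$, or
$a_n\ne0$ for all large $n$ and the sequences
$$
 d(n)=a_{n+1}/a_n,\quad e(n)=|a_n|^2
$$
are rational.
\end{lemma}

\begin{proof}
Put $\Delta_n=\Phi_n-z\Phi_{n-1}=a_n\Phi_{n-1}^*$. The coefficient of
$z^n$ in $\Delta_{n+1}$ is the rational sequence
\begin{equation}\label{eq:u}
 u(n)=a_{n+1}\bar a_n=c_1(n+1)-c_1(n).
\end{equation}
Suppose $u\ne0$ in $K$. Then $a_n\ne0$ for large $n$, and
\eqref{eq:szego} gives
\begin{equation}\label{eq:three-term}
 \Delta_{n+1}=d(n)\Delta_n+u(n)z\Phi_{n-1}.
\end{equation}
At $z^{n-1}$ this reads
$c_2(n+1)-c_2(n)=d(n)u(n-1)+u(n)c_1(n-1)$. Hence $d$ and $e=u/d$ are
rational.

Suppose $u=0$. Then $a_n=0$, and so $\widehat g_n=\widehat g_{n-1}$, for
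infinitely many $n$. Each $c_j$ is therefore eventually constant. Assume
that the indices with $a_n\ne0$ form an infinite sequence
$n_1<n_2<\cdots$. The polynomial $f_i=\widehat g_{n_i}$ has degree $n_i$
in $1/z$, and $\widehat g_n=f_i$ for $n_i\le n<n_{i+1}$. The difference
$$
 f_{i+1}-f_i=a_{n_{i+1}}z^{-n_{i+1}}\Phi_{n_i}^*
$$
vanishes at infinity to order exactly $n_{i+1}-n_i$. Since each
coefficient is eventually constant, these gaps tend to infinity.
After the denominator of $\lambda$ is cleared, $\op Pf_i$ is a polynomial
in $n$ whose degree is bounded independently of $i$. For large $i$ it
vanishes on $n_i\le n<n_{i+1}$, hence identically. By uniqueness
$f_i=\widehat g$ for all large $i$, although the $f_i$ have different
degrees.
\end{proof}

\section{The Szeg\H{o} function}\label{sec:szego}

In this section and the next, $\mu$ is bispectral and is not a
Bernstein--Szeg\H{o} measure. By (S1) and Lemma~\ref{lem:dichotomy},
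$d$, $e$ and $u=de$ are nonzero elements of $K$. If $\bar d$ is obtained by
conjugating coefficients, then
\begin{equation}\label{eq:dd}
 d(n)\bar d(n)=e(n+1)/e(n).
\end{equation}
Thus $|d(\infty)|=1$. A rotation replaces $a_n$ by $\zeta^{-n}a_n$ with
$|\zeta|=1$, and it is chosen so that $d(\infty)=1$. Put
$\varepsilon=e(\infty)\in[0,1]$. By \eqref{eq:u} and the rationality of
$c_1$,
\begin{equation}\label{eq:c1}
 c_1(n)=\varepsilon n+O(1),\quad u(n)=\varepsilon+O(n^{-2}).
\end{equation}

The coefficients of $\Phi_n'/\Phi_n$ at infinity are the power sums of the
zeros. They are rational and bounded in modulus by $n$. Hence this
sequence defines a series
$$
 S=nC(z)+S_0(z)+O(n^{-1}),\quad C,S_0\in\CC[[1/z]],\quad
 C=z^{-1}+\cdots.
$$

\begin{lemma}\label{lem:transport}
Some positive power of $C$ is rational. If $C$ is rational, so is $S_0$.
\end{lemma}

\begin{proof}
If $\lambda(\infty)$ is finite, replace $(\op A,\op B)$ by
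$(\op B,\op A-\lambda(\infty)\op B)$. After scaling, one may then assume
$\lambda=n^\ell(1+\lambda_*/n+\cdots)$ with $\ell\ge1$. Induction on $j$
gives
$$
 (\partial+S)^j1=(nC)^j
 \left(1+\frac{jS_0+\binom j2C'/C}{nC}+O(n^{-2})\right).
$$
Let $\op A,\op B$ have orders $r,r'$ and principal coefficients
$\alpha,\beta$. Divide \eqref{eq:pencil} by $\Phi_n$ and substitute this
formula. The leading terms give
\begin{equation}\label{eq:symbol}
 r=r'+\ell,\quad \alpha C^\ell=\beta.
\end{equation}
In particular $C'/C$ is rational. The next terms give
$\ell S_0-\lambda_*C\in\CC(z)$.
\end{proof}

\begin{proposition}\label{prop:epsilon}
One has $\varepsilon=0$ and $C=1/z$.
\end{proposition}

\begin{proof}
By \eqref{eq:szego}, $|\Phi_{n+1}/\Phi_n-z|\le1$ for $|z|\ge1$. The
coefficients of $\Phi_{n+1}/\Phi_n$ are thus bounded rational sequences,
and they converge to those of a series $\omega\in z+\CC[[1/z]]$.
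Equation \eqref{eq:three-term} and the limit of $S(n+1)-S(n)$ give
$$
 \omega^2-(z+1)\omega+(1-\varepsilon)z=0,\quad C=\omega'/\omega.
$$
If $\varepsilon=0$, then $\omega=z$, as required.

Suppose $0<\varepsilon<1$. The discriminant $z^2+(4\varepsilon-2)z+1$ is
not a square, so $\CC(z,\omega)$ is a quadratic extension of $\CC(z)$.
Let $\widetilde C$ be the conjugate of $C$. The product of the two roots
is $(1-\varepsilon)z$, so $C+\widetilde C=1/z$. By
Lemma~\ref{lem:transport}, $\widetilde C/C$ is a root of unity. Hence $C$
is a multiple of $1/z$, which forces $\omega=z$ and $\varepsilon=0$.

Suppose $\varepsilon=1$. Then $\omega=z+1$ and $C=1/(z+1)$, so $S_0$ is
rational. Write the zeros of $\Phi_n$ as $\eta_{nj}-1$. They lie in the
disc, so $|\eta_{nj}|^2\le2\Re\eta_{nj}$. The sum
$\sum_j\eta_{nj}=n-c_1(n)$ is bounded by \eqref{eq:c1}, and hence so is
$\sum_j|\eta_{nj}|^2$. Since $|1-x|^2\le\exp(|x|^2-2\Re x)$, the
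polynomials
$$
 H_n(t)=\prod_j(1-\eta_{nj}t)=t^n\Phi_n(t^{-1}-1)
$$
are locally uniformly bounded in $\CC$. Let $H$ be a subsequential limit.
It is entire, with $H(0)=1$, and the logarithmic derivative of
$H(1/(z+1))$ is $S_0$. Therefore $H$ has finitely many zeros.

On the other hand, the diagonal entries $-u(n)$ in (S4) tend to $-1$.
The rows are unit vectors, so the other four diagonals tend to zero.
Multiplication by $z+1$ is thus compact on $L^2(\mu)$. Since the support
is infinite, $\mu$ has infinitely many atoms $\zeta\ne-1$. At each of them
$|\Phi_n(\zeta)|^2\mu(\{\zeta\})\le\|\Phi_n\|^2$, and
$\|\Phi_n\|^{1/n}\to0$ because $e(n)\to1$. Hence $H(1/(\zeta+1))=0$ for
infinitely many $\zeta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:szego}
The Szeg\H{o} function exists, $D'/D$ is rational, and
$$
 \mu=|D|^2\leb+M\mass,\quad D(z)=(1-z)^sD_0(z),
$$
where $M\ge0$, $\Re s>-1/2$, and $D_0$ is holomorphic without zeros in a
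neighborhood of the closed disc.
\end{proposition}

\begin{proof}
By \eqref{eq:c1}, $e=u/d=O(n^{-2})$. Thus $a_n=O(1/n)$ and
$a_{n+1}-a_n=(d(n)-1)a_n=O(n^{-2})$, so (S2) and (S3) apply. In
particular, locally uniformly for $1<|z|\le\infty$,
\begin{equation}\label{eq:phi}
 \widehat g_n=(\Phi_n^*)^\#\longrightarrow\varphi=D(0)/D^\#.
\end{equation}
Hence $\varphi'/\varphi=S_0$. It is rational by
Lemma~\ref{lem:transport}, and so is $D'/D$.

Near a point $\zeta\in\TT$, the function $\log D$ is therefore the sum of
$s_\zeta\log(1-\bar\zeta z)$ and a meromorphic function. Dominated
convergence in (S2) gives $(1-r)\log D(r\zeta)\to0$ as $r\uparrow1$, so
the meromorphic function has no pole at $\zeta$. The weight
\eqref{eq:weight} has a finite nonzero limit at $1$ only for $s=0$. By
(S3), $s_\zeta=0$ for $\zeta\ne1$. Integrability of $w$ gives
$\Re s_1>-1/2$.
\end{proof}

\section{Expansions in the degree and removal of poles}

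It remains to determine $D_0$. The series $\widehat g$ is first divided by
$\varphi$, which leaves coefficients whose only pole is $z=1$.

\subsection{The normalized series}

The sequence
$$
 \widehat h_n=\Phi_n^\#/\bar a_n
 =z(\widehat g_{n+1}-\widehat g_n)/u(n)
$$
defines a series $\widehat h$. By \eqref{eq:phi}, both $\widehat g$ and
$\widehat h$ belong to $\mathcal O((1/z))[n]$. Put
$$
 g=\widehat g/\varphi,\quad h=\widehat h/\varphi,\quad
 \rho=h/g,\quad R=\CC[(z-1)^{-1}].
$$
Extend $\#$ to $\CC(z)((1/n))$ by $n^\#=n$. It preserves $R$ and
$\CC(n,z)$, fixes $e$, and sends $d$ to $\bar d$.

\begin{lemma}\label{lem:G}
The series $g,h$ belong to $R[[1/n]]$. For some constant $c$,
\begin{equation}\label{eq:first-terms}
 g=1+O(n^{-1}),\quad
 h=\frac z{z-1}\left(1+\frac c{n(z-1)}+O(n^{-2})\right).
\end{equation}
The matrices
$$
 G=\begin{pmatrix}g&h^\#\\ eh&g^\#\end{pmatrix},\quad
 T(n)=\begin{pmatrix}z&d(n)\\ ze(n+1)&d(n)\end{pmatrix}
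$$
satisfy $G\in GL_2(R[[1/n]])$ and
\begin{equation}\label{eq:difference}
 T(n)G(n)=G(n+1)\diag(z,d(n)).
\end{equation}
\end{lemma}

\begin{proof}
Put $y=h/z$. The recurrences \eqref{eq:szego} become
\begin{equation}\label{eq:gy}
 g(n+1)-g(n)=u(n)y(n),\quad
 zy(n+1)-y(n)/\bar d(n)=g(n).
\end{equation}
Write $g=\sum g_kn^{-k}$ and $y=\sum y_kn^{-k}$. The first series starts
with $g_0=1$. The second equation shows that $y$ starts with
$y_0=1/(z-1)$. It also expresses $(z-1)y_k-g_k$ as a linear combination of
the $y_j$ and $zy_j$ with $j<k$. Since $u=O(n^{-2})$, the first equation
expresses $kg_k$ as a linear combination of the $g_j$ and $y_j$ with
$j<k$. By induction $g_k\in R$ and $y_k\in(z-1)^{-1}R$, so $zy_k\in R$.
For $k=1$, both $g_1$ and $(z-1)y_1$ are multiples of $y_0$. This proves
\eqref{eq:first-terms}.

The determinant of $G$ is $1+O(n^{-1})$. By \eqref{eq:dd}, the first
column of \eqref{eq:difference} is \eqref{eq:gy}, and the second is the
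image of \eqref{eq:gy} under $\#$.
\end{proof}

\subsection{Rational quotients}

\begin{proposition}\label{prop:rational}
If $\rho\in\CC(n,z)$, then $s\in\ZZ_{\ge0}$ and $1/D_0$ is a polynomial.
\end{proposition}

\begin{proof}
Write $e\rho=v_2/v_1$ with coprime $v_1,v_2\in\CC[n,z]$. The column
$v=(v_1,v_2)^{\mathsf T}$ is proportional to the first column of $G$.
Hence $T(n)v(n)=\kappa\,v(n+1)$ for some $\kappa\in\CC(n,z)$. Over the
principal ideal domain $K[z,z^{-1}]$, both $v(n)$ and $v(n+1)$ have
coprime entries, and $T$ is invertible because
$\det T=zd(n)(1-e(n+1))$. Thus $\kappa$ is a unit of this ring. The first
row gives $\kappa=z+O(n^{-1})$, so $\kappa\in zK$.

For large $n$, the columns $X_n=(\Phi_n,a_n\Phi_n^*)^{\mathsf T}$ satisfy
$X_{n+1}=T(n)X_n$. Since $\det T/\kappa\in K$, the polynomials
$$
 W_n=\det(v(n),X_n)=a_nv_1\Phi_n^*-v_2\Phi_n
$$
are, for large $n$, scalar multiples of one polynomial $W$. Let
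$V(z)n^N$ be the leading term of $v_1$ in $n$. The coefficients of
$n^{-N}v_2$ are $O(e(n))$, and $e(n)/a_n\to0$. By (S2) and
$|\Phi_n|\le|\Phi_n^*|$,
$$
 \frac{W_n}{a_nn^N}\longrightarrow\frac{D(0)V}{D}
$$
locally uniformly in the disc. Therefore $1/D$ is a multiple of $W/V$.

Let $z_0\ne1$ and put $x=1/n$. The polynomials $V_i=x^Nv_i(1/x,z)$ are
coprime in $\CC[x,z]$. By Lemma~\ref{lem:G}, $V_1$ divides $V_2$ in
$\CC[[x,z-z_0]]$. Completion is faithfully flat, so $V_1$ divides $V_2$ in
the local ring of $\CC[x,z]$ at $(0,z_0)$. It is then a unit there, that
is, $V(z_0)\ne0$. Thus $1/D=q(z)(1-z)^{-k}$, where $k\in\ZZ$ and $q$ is a
polynomial with $q(1)\ne0$. Comparison with
Proposition~\ref{prop:szego} gives $s=k\ge0$ and $D_0=1/q$.
\end{proof}

\subsection{Irrational quotients}

Put $\chi_1=n/z+\varphi'/\varphi$ and $\chi_2=-D'/D$.

\begin{lemma}\label{lem:structure}
If $\rho\notin\CC(n,z)$, there is a matrix $\Omega$ with entries in
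$K\otimes_\CC\CC(z)$ such that
\begin{equation}\label{eq:differential}
 G'+G\diag(\chi_1,\chi_2)=\Omega G.
\end{equation}
\end{lemma}

\begin{proof}
On $\TT\setminus\{1\}$ one has $w=DD^\#$. Its logarithmic derivative is
rational, with at most a simple pole at $1$. Choose a nonzero polynomial
$\sigma$, divisible by $z(1-z)^2$, such that $\tau=\sigma w'/w$ is a
polynomial. Then $\tau(1)=0$. For a Laurent polynomial $p$, the function
$\sigma pw/z$ tends to zero at $1$. Integrating its angular derivative
gives
$$
 \int_\TT\bigl((\sigma p)'-\sigma p/z+\tau p\bigr)\,d\mu=0;
$$
the atom contributes nothing, since the integrand vanishes at $1$.
Fix $m\ge\max(\deg\sigma,\deg\tau)$ and take $p=z^{-j}\Phi_n$. It follows
that $\sigma\Phi_n'$ is orthogonal to $z^m,\ldots,z^{n-1}$.

For $n>m$, the polynomials of degree at most $n+m$ with this property form
a space of dimension $2m+1$. It contains $z^i\Phi_n$ for $0\le i\le m$ and
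$z^i\Phi_n^*$ for $0\le i<m$. These are independent because $\Phi_n$ and
$\Phi_n^*$ are coprime. Hence, for large $n$,
\begin{equation}\label{eq:structure}
 \Phi_n'=\alpha\Phi_n+\beta a_n\Phi_n^*,
\end{equation}
where $\sigma\alpha$ and $\sigma\beta$ are polynomials in $z$ of degree at
most $m$, with coefficients depending on $n$. Multiply by $\sigma z^{-n}$
and note that $z^{-n}a_n\Phi_n^*=e\widehat h_n$. Since
$\rho\notin\CC(n,z)$, the series $z^i\widehat g$ and $z^ie\widehat h$,
$0\le i\le m$, are independent over $K$. Some maximal minor of their
coefficient matrix is therefore nonzero. Cramer's rule shows that
$\sigma\alpha,\sigma\beta\in K[z]$.

Equation \eqref{eq:structure} and its image under $\#$ now give
$$
 g'+\chi_1g=\alpha g+\beta eh,\quad
 h'+(\chi_1-n/z)h=-z^{-2}(\beta^\#g+\alpha^\#h).
$$
These two equations are the first column of \eqref{eq:differential} for
$$
 \Omega=\begin{pmatrix}\alpha&\beta\\
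 -e\beta^\#/z^2&n/z-\alpha^\#/z^2\end{pmatrix}.
$$
Their images under $\#$ give the second column, because
$-z^{-2}\chi_1^\#=\chi_2-n/z$.
\end{proof}

\begin{proposition}\label{prop:irrational}
If $\rho\notin\CC(n,z)$, then $D_0$ is constant.
\end{proposition}

\begin{proof}
Suppose that $D_0$ is not constant. The nonzero rational function
$(D_0^\#)'/D_0^\#$ is holomorphic for $|z|\ge1$ and is $O(z^{-2})$ at
infinity. Its only singularity cannot be a simple pole at zero. Hence
$\varphi'/\varphi$ has a pole of order $p\ge1$ at a point $z_0$ of the
open disc, with $p\ge2$ if $z_0=0$. The function $\chi_2$ is holomorphic
there. Put $t=z-z_0$. The indices $\{i,j\}=\{1,2\}$ can be chosen so that
$$
 \chi_j-\chi_i=\kappa t^{-p}+\cdots,\quad
 \kappa\in\CC\setminus\ZZ_{\ge0}.
$$
Let $G_i$ be the $i$th column of $G$. It will be shown that the ratio of
its entries is rational.

\emph{Splitting at $z_0$.}
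Put $\widehat K=\CC((1/n))$. Since $z_0\ne1$, Taylor expansion makes $G$
an element of $GL_2(\CC[[1/n,t]])\subset GL_2(\widehat K[[t]])$. By
\eqref{eq:differential}, $t^p(\Omega-\chi_i)$ is a power series in $t$
whose constant term has eigenvalues $0$ and $\kappa$. This constant term
has entries in $K$. Choose $Z\in GL_2(K)$ such that
$$
 \Lambda=t^pZ(\Omega-\chi_i)Z^{-1}=\diag(0,\kappa)+O(t).
$$
The entries of $\Lambda$ lie in $K\otimes\CC(z)$. There is therefore a
nonzero polynomial $f(n)$ such that $Z$, $Z^{-1}$ and all Taylor
coefficients of $\Lambda$ have entries in $K_0=\CC[n,1/f]$.

The column $v=ZG_i$ satisfies $t^pv'=\Lambda v$ and is nonzero at $t=0$.
Its value there is thus $(\gamma,0)^{\mathsf T}$, with
$0\ne\gamma\in\widehat K$. The quotient
$\xi=v_2/v_1=\sum_{k\ge1}\xi_kt^k$ satisfies
$$
 t^p\xi'=\Lambda_{21}+(\Lambda_{22}-\Lambda_{11})\xi-\Lambda_{12}\xi^2.
$$
The coefficient of $t^k$ expresses $(k-\kappa)\xi_k$ if $p=1$, and
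$\kappa\xi_k$ if $p\ge2$, as a polynomial over $K_0$ in
$\xi_1,\ldots,\xi_{k-1}$. These multipliers are nonzero constants, so
$\xi\in K_0[[t]]$. The power series
$v_1'/v_1=t^{-p}(\Lambda_{11}+\Lambda_{12}\xi)$ also has coefficients in
$K_0$, and hence so does $v_1/\gamma$. Consequently
$$
 Y=G_i/\gamma\in K_0[[t]]^2.
$$

\emph{A common denominator.}
By \eqref{eq:difference}, $Y(n+1)=U(n)Y(n)$, where $U$ is the product of
$\gamma(n)/\gamma(n+1)$ and either $T/z$ or $T/d$. Comparison of one
nonzero coefficient shows that $\gamma(n)/\gamma(n+1)\in K$. Thus $U$ has
entries in $K[z,z^{-1}]$, and the orders of its poles in $n$ are bounded by
some integer $L$.

For $x\in\CC$, let $\pi(x)\in[0,\infty]$ be the supremum of the pole
orders at $n=x$ of the Taylor coefficients of $Y$. Then
$\pi(x+1)\le\pi(x)+L$, and $\pi(x)=0$ unless $f(x)=0$. In particular
$\pi(x-k)=0$ for large $k$, so every $\pi(x)$ is finite. Hence
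$FY\in\CC[n][[t]]^2$ for some nonzero polynomial $F(n)$.

\emph{Bounded degree.}
The Taylor coefficients of $G_i$ lie in $\CC[[1/n]]$. Those of
$FY=(F/\gamma)G_i$ therefore have bounded degree in $n$, and
$FY\in\CC[[t]][n]^2$. It follows that the two entries of $G_i$ satisfy a
nontrivial linear relation over $\CC((t))[n]$. For a fixed degree in $n$,
such a relation is a solution of a homogeneous linear system in finitely
many unknowns, with coefficients in $\CC(z)$. A nontrivial relation
therefore exists over $\CC(z)[n]$. Thus $e\rho$ or $\rho^\#$ belongs to
$\CC(n,z)$, contrary to the hypothesis.
\end{proof}

\section{Construction of the pencils}\label{sec:pencils}

\subsection{The degree as a fraction of differential operators}

Let $\mathcal S$ be the space of sequences of rational functions of $z$,
two sequences being identified when they agree for large $n$. It is a left
$\mathcal D$-module, and termwise multiplication by elements of $K$
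commutes with $\mathcal D$. Write $[y]$ for the image of $y\in\mathcal S$
in $\mathcal Q\otimes_{\mathcal D}\mathcal S$. Then $[y]=0$ exactly when a
nonzero operator annihilates $y$. Equivalently, $y_n$ stays in a fixed
finite-dimensional space. In particular $[\Phi]\ne0$.

\begin{lemma}\label{lem:line}
Suppose that $[y]\ne0$, that $n[y]=\op N_0[y]$ for some
$\op N_0\in\mathcal Q$, and that
$$
 [\Phi]=\sum_jf_j(n)\op U_j[y],\quad f_j\in K,\quad\op U_j\in\mathcal D,
$$
with a finite sum. Then there is $\op N\in\mathcal Q$ such that
$f(n)[\Phi]=f(\op N)[\Phi]$ for all $f\in K$. Moreover, $\mu$ has a pencil
with any prescribed nonconstant eigenvalue $\lambda\in K$.
\end{lemma}

\begin{proof}
Since $n$ commutes with $\mathcal Q$, one has $f(n)[y]=f(\op N_0)[y]$ for
polynomials $f$. A nonzero polynomial in $n$ acts invertibly, so
$f(\op N_0)\ne0$, and the identity extends to $K$. Hence
$[\Phi]=\op U[y]$ with $\op U=\sum_j\op U_jf_j(\op N_0)\ne0$. Take
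$\op N=\op U\op N_0\op U^{-1}$.

Write $\lambda(\op N)=\op B_1^{-1}\op A_1$ with
$\op A_1,\op B_1\in\mathcal D$. The sequence
$(\op A_1-\lambda(n)\op B_1)\Phi_n$ has image zero, so some
$\op C\ne0$ annihilates it. The pair $(\op C\op A_1,\op C\op B_1)$ is the
required pencil.
\end{proof}

\subsection{The families}

Put $b=2\Re s+1>0$ and let $(x)_n$ be the rising factorial. The monic
orthogonal polynomials of $\nu_s$ and their norms are
$$
 P_n(z)=\frac1{(s+1)_n}\sum_{k=0}^n\binom nk(\bar s)_{n-k}(s+1)_kz^k,
 \quad \|P_n\|^2=\frac{n!\,(b)_n}{|(s+1)_n|^2};
$$
see \cite{askey,ranga} or \cite[(16)--(17)]{bm2}. Their hypergeometric
equation is
\begin{equation}\label{eq:hypergeometric}
 \bigl(\op E(\op E-\bar s)-z\op E(\op E+s+1)\bigr)P_n
 =n\bigl(\op E-z(\op E+s+1)\bigr)P_n.
\end{equation}
Hence $n[P]\in\mathcal Q[P]$.

\begin{proposition}\label{prop:mass}
Let $s\ne0$, $M>0$ and $\mu=\nu_s+M\mass$. If $\mu$ is bispectral, then
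$b$ is an integer. If $b$ is an integer, then Lemma~\ref{lem:line} applies
with $y_n=P_n$.
\end{proposition}

\begin{proof}
The polynomials $p_n=(s+1)_nP_n/n!$ have generating function
$(1-t)^{-\bar s}(1-zt)^{-s-1}$. Thus $p_n(1)=(b)_n/n!$, and the
reproducing kernel at $1$ is
$$
 L_n(z)=\sum_{j<n}\frac{P_j(z)\overline{P_j(1)}}{\|P_j\|^2}
 =\sum_{j<n}p_j(z).
$$
The generating function also gives $(n-\op E)p_n=\bar sL_n$ and
$L_n(1)=(b+1)_{n-1}/(n-1)!$. By the reproducing property,
$$
 \Phi_n=P_n-\frac{MP_n(1)}{1+ML_n(1)}L_n
 =P_n-r_n(n-\op E)P_n,\quad
 r_n=\frac{b}{\bar sn}\,\frac{ML_n(1)}{1+ML_n(1)}.
$$
This formula is equivalent to \cite[(27)]{bm2}. If $b$ is an integer,
$L_n(1)$ is a polynomial in $n$, so $r_n$ is rational and
Lemma~\ref{lem:line} applies.

Conversely, $c_1(n)=(1-r_n)n\bar s/(n+s)$. If $\mu$ is bispectral, then
$r_n$ and $L_n(1)$ are rational by Lemma~\ref{lem:rational}. Since
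$L_n(1)\sim n^b/\Gamma(b+1)$, the exponent $b$ is an integer.
\end{proof}

\begin{proposition}\label{prop:third}
For every measure in Theorem~\ref{thm:main}\textup{(iii)},
Lemma~\ref{lem:line} applies with $y_n=z^n$.
\end{proposition}

\begin{proof}
Let $n>2\deg q+1$. For a polynomial $\Phi$ of degree at most $n$, put
$Y=(1-z)^{2k+1}\Phi$. Then $\Phi$ is orthogonal in $L^2(\mu)$ to
$(1-z)z^j$, $0\le j\le n-2$, exactly when $Y$ is orthogonal in
$L^2(|q|^{-2}\leb)$ to $z^{k+1},\ldots,z^{n+k-1}$. The polynomials of
degree at most $n+2k+1$ with the latter property form a space of dimension
$2k+3$. On $\TT$, the function $1/q$ involves only nonnegative powers of
$z$, and $1/q^\#$ only nonpositive powers. Hence this space contains all
\begin{equation}\label{eq:Y}
 Y=qr+z^{n+k}q^\#p,\quad \deg r\le k,\quad\deg p\le k+1.
\end{equation}
The two summands involve disjoint powers of $z$, so \eqref{eq:Y}
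parametrizes the whole space without repetition.

The pair $(r,p)$ belonging to $\Phi_n$ is the unique solution of the
following linear conditions: $Y^{(i)}(1)=0$ for $0\le i\le2k$, the
coefficient of $z^{n+2k+1}$ in $Y$ is $-1$, and $\int\Phi\,d\mu=0$. Under
the first conditions, the last one reads
$$
 \frac{(-1)^k}{2\pi i}\oint\frac{Y\,dz}{z^{k+1}(1-z)qq^\#}
 -\frac{M\,Y^{(2k+1)}(1)}{(2k+1)!}=0.
$$
The contour may be taken slightly inside $\TT$. The second summand of
\eqref{eq:Y} then contributes zero to the integral, and the first
contributes a linear form in $r$ that does not depend on $n$. All the
conditions thus have coefficients polynomial in $n$. By Cramer's rule, the
coefficients $p_j(n)$ of $p$ are rational. Since $qr$ stays in a
finite-dimensional space,
$$
 [\Phi]=\sum_{j=0}^{k+1}p_j(n)\,
 \frac{z^{k+j}q^\#}{(1-z)^{2k+1}}\,[z^n].
$$
Finally, $n[z^n]=\op E[z^n]$.
\end{proof}

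For example, let $\mu=\leb+M\mass$ and $c=1/M$. Then
$$
 (n+c)(z-1)\Phi_n=(n+c)z^{n+1}-(n+c+1)z^n+1.
$$
The operator $(z-1)^{-1}(\op E+c)$ sends this polynomial to a combination
of $z^n$ and $(z-1)^{-1}$. This gives the fourth-order pencil
$$
 \partial^2(z-1)^2(\op E-n)(z-1)^{-1}(\op E+c)(z-1)\Phi_n=0,\quad n\ge0.
$$

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The measures in (i) are bispectral by \eqref{eq:hypergeometric}. Those in
(ii) and (iii) are bispectral by Propositions~\ref{prop:mass}
and~\ref{prop:third}; the case $s=0$ of (ii) belongs to (iii).

Conversely, let $\mu$ be bispectral. A Bernstein--Szeg\H{o} measure
belongs to (iii). Any other $\mu$ has, after a rotation, the form given in
Proposition~\ref{prop:szego}. If $\rho$ is rational, $\mu$ belongs to
(iii) by Proposition~\ref{prop:rational}. Otherwise
Proposition~\ref{prop:irrational} makes $\mu$ a multiple of
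$\nu_s+M\mass$ for some $M\ge0$. If $M>0$, then either $s=0$ or
Proposition~\ref{prop:mass} applies. In both cases
$2\Re s\in\ZZ_{\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencils}]
After a rotation, Lemma~\ref{lem:line} applies to $\mu$. It supplies
$\op N$ and a pencil for every nonconstant $\lambda\in K$. For an
arbitrary pencil, $\lambda$ is rational and nonconstant by
Lemma~\ref{lem:rational}. Then
$(\op A-\op B\lambda(\op N))[\Phi]=0$, so
$\op A=\op B\lambda(\op N)$. The case $\lambda=n$ shows that $\op N$ is
unique.

For fixed $\lambda$, the pairs satisfying \eqref{eq:pencil} form a left
$\mathcal D$-module. The projection $(\op A,\op B)\mapsto\op B$ identifies
it with a left ideal of $\mathcal D$, and every such ideal is principal.
Finally, for a pencil with $\lambda=n$, only finitely many of the rational
functions $(\op A-n\op B)\Phi_n$ are nonzero. Multiply the pair on the
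left by a nonzero operator annihilating them, and clear denominators.
\end{proof}

\section{Pencils of order two}

\begin{proof}[Proof of Theorem~\ref{thm:order-two}]
For $\nu_s$ use \eqref{eq:hypergeometric}. For $|q|^{-2}\leb$ and large
$n$, the polynomial $\Phi_n$ is a multiple of $z^nq^\#$, so
$(\op E-n)(\Phi_n/q^\#)=0$.

Conversely, suppose that $\mu$ has a pencil of order at most two and is
not a Bernstein--Szeg\H{o} measure. Rotate it as in
Section~\ref{sec:szego}, and normalize the pencil as in
Lemma~\ref{lem:transport}. By Propositions~\ref{prop:rational}
and~\ref{prop:irrational}, $D=(1-z)^s/q$ for a polynomial $q$. Put
$$
 f=\frac{\varphi^\#}{1-z}=\frac{D(0)\,q}{(1-z)^{s+1}},\quad
 \chi=\frac{\varphi'}{\varphi}-\frac{f'}{f}.
$$
The Taylor series at zero of $\Phi_n/a_n=\widehat h_n^\#$ shows that
$\op A-\lambda\op B$ annihilates $\varphi^\#h^\#$. By
\eqref{eq:first-terms},
\begin{equation}\label{eq:slow}
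 \varphi^\#h^\#=f\left(1+\frac{\bar cz}{n(1-z)}+O(n^{-2})\right).
\end{equation}
Since $\lambda(\infty)=\infty$, the leading term gives $\op Bf=0$. By
\eqref{eq:symbol}, $\ord\op B=1$, $\ord\op A=2$, $\ell=1$, and the ratio
of the principal coefficients of $\op B$ and $\op A$ is $C=1/z$. The
equation for $y=\Phi_n/f$ therefore has the form
$$
 y''+\bigl(p_1-\lambda(n)/z\bigr)y'+p_0y=0,\quad p_0,p_1\in\CC(z).
$$
Substitute the bracket in \eqref{eq:slow} and take the term of order
$n^0$. Then substitute $y'/y=n/z+\chi+O(n^{-1})$, which comes from $S$,
and take the term of order $n$. The results are
$$
 p_0=\frac{\bar c}{z(1-z)^2},\quad p_1=\frac{1+\lambda_*}{z}-\chi.
$$

Suppose that $q$ has a zero $z_0$ of multiplicity $j\ge1$. Then $|z_0|>1$,
so $\Phi_n(z_0)\ne0$ and $y$ has a pole of order $j$ at $z_0$. The
coefficient $p_0$ is holomorphic there, and $p_1$ has a simple pole with
residue $j$. The most singular term of the equation gives $j(j+1)-j^2=0$,
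which is false. Hence $q$ is constant, and
$$
 \chi=\frac{\bar s}{z}+\frac{s-\bar s+1}{z-1}.
$$

The equation for $y$ is now Fuchsian, with singular points among
$0,1,\infty$. It has the exponent zero at $0$ and at $\infty$. Its
exponents at $1$ have sum $s-\bar s+2$, and one of them is $s+1$ because
$\Phi_n(1)\ne0$. The equation for $\Phi_n$ thus has the exponent $0$ at
zero, the exponents $0,-s-\bar s$ at $1$, and the exponents $-n,s+1$ at
infinity. These data determine the equation, and they are those of
\eqref{eq:hypergeometric}. Since $\Re(s+1)>0$, it has only one monic
polynomial solution. Therefore $\Phi_n=P_n$ for large $n$. Each $\Phi_n$
determines its predecessors by \eqref{eq:szego}, so $\mu$ is a multiple of
$\nu_s$.
\end{proof}

\end{document}
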